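# Sharp converse growth estimates for $f''+Af=0$ in the unit disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** If all solutions of $f''+Af=0$ are bounded in the unit disc, we prove that
$$
(1-|z|^2)^2|A(z)|\le \frac4{\pi^2}\Big(\log\frac1{1-|z|}+\log\log\frac e{1-|z|}+C\Big)^2 .
$$
This is best possible apart from the additive constant $C$, and it answers a question of Gröhn. We prove an equally sharp estimate for a general scale of growth spaces. We also solve Steinmetz's extremal problem for the Schwarzian derivative to the same precision.

## 1. Introduction

Let $A$ be analytic in the unit disc $\mathbb D$, and consider
$$
f''+Af=0. \tag{1}
$$
We write
$$
k(z)=(1-|z|^2)|A(z)|^{1/2},\qquad L(z)=\log\frac1{1-|z|},\qquad \varphi_a(z)=\frac{a-z}{1-\bar az}.
$$
The space $H^\infty_p$ consists of the analytic $f$ with $\sup(1-|z|^2)^p|f(z)|<\infty$. The Bloch space is $\mathcal B=\{f:f'\in H^\infty_1\}$.

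### Known results

If $A\in H^\infty_2$, then all solutions of (1) lie in some $H^\infty_p$ (Pommerenke [P]). The best results we know in the converse direction are the following.

* If all solutions are bounded, then $A\in H^\infty_3$ (Steinmetz [S]).
* If all solutions lie in $\mathcal B$, then $A\in H^\infty_{5/2}$ (Gröhn [G1, Theorem 6]).
* There is $A\notin H^\infty_2$ for which all solutions are bounded. For each $p>0$ there is also $A\notin H^\infty_2$ for which all solutions lie in $H^\infty_p$ and one is non-normal (Gröhn [G2, Theorem 1]). The bounded examples there satisfy $k(r)\sim cL(r)$ as $r\to1$, with $0<c<1/\pi$.

The best exponent between $2$ and $5/2$ is left open in [G2, §2.1].

A closely related problem concerns the class $\mathcal F_\varepsilon$ of meromorphic $g$ in $\mathbb D$ with $g^\#=|g'|/(1+|g|^2)\ge\varepsilon$. This class is empty for $\varepsilon>1/2$, and $\mathcal F_{1/2}$ consists of the rotations of the sphere (Grahl and Nevo [GN]). Steinmetz [S] proved that the Schwarzian derivative satisfies $|S_g(z)|\lesssim\varepsilon^{-1}(1-|z|)^{-3}$ on $\mathcal F_\varepsilon$, and posed the problem of determining $\sup_{\mathcal F_\varepsilon}|S_g(z)|$. His companion estimate for $g^\#$ was later sharpened by Fournier, Kraus and Roth [FKR].

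### New results

Call $\psi:[0,\infty)\to[1,\infty)$ *admissible* if it is non-decreasing and Lipschitz. Put
$$
X_\psi=\Big\{f\text{ analytic in }\mathbb D:\ \sup_{z}\,(1-|z|)|f'(z)|^2e^{-\psi(L(z))}<\infty\Big\},
\qquad
\Psi(x)=\psi\big(x+\log\psi(x)\big).
$$

**Theorem 1.** *Let $\psi$ be admissible.*

*(a) If all solutions of (1) lie in $X_\psi$, then there is a constant $C$ such that*
$$
\frac\pi2\,k(z)\le\Psi(L(z))+C,\qquad z\in\mathbb D .
$$

*(b) There is an equation (1) with all solutions in $X_\psi$ and*
$$
\frac\pi2\,k(r)=\Psi(L(r))+O(1),\qquad 0\le r<1 .
$$

*In particular, having all solutions in $X_\psi$ forces $A\in H^\infty_2$ if and only if $\psi$ is bounded.*

**Corollary 2.** *Let $X$ and $\nu$ be one of the following:*

* *$X=H^\infty$ or $X=\mathcal B$, with $\nu=1$;*
* *$X=H^\infty_p$ for $p>0$, with $\nu=1+2p$;*
* *$X$ is the analytic Hölder class of exponent $0<\beta<1/2$, with $\nu=1-2\beta$.*

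*If all solutions of (1) lie in $X$, then*
$$
(1-|z|^2)|A(z)|^{1/2}\le\frac{2\nu}{\pi}\Big(\log\frac1{1-|z|}+\log\log\frac e{1-|z|}\Big)+C .
$$
*In each case there is an equation with all solutions in $X$ for which the two sides differ by $O(1)$ on $[0,1)$. For $X=H^\infty_p$, $p>0$, this equation has a non-normal solution.*

This contains both parts of [G2, Theorem 1] and settles the exponent question. Bounded or Bloch solutions force $A\in H^\infty_\alpha$ exactly when $\alpha>2$.

**Theorem 3.** *For $0<\varepsilon\le1/2$ and $z\in\mathbb D$ put*
$$
\Lambda=\log\frac1{\varepsilon(1-|z|^2)},\qquad
M(\varepsilon,z)=\frac{\pi}{\sqrt8}\,(1-|z|^2)\sup_{g\in\mathcal F_\varepsilon}|S_g(z)|^{1/2}.
$$
*For each $\varepsilon_1<1/2$ there is a constant $C(\varepsilon_1)$ such that*
$$
\Lambda+\log\Lambda-C(\varepsilon_1)\le M(\varepsilon,z)\le\Lambda+\log\Lambda+35
$$
*for all $0<\varepsilon\le\varepsilon_1$ and all $z\in\mathbb D$.*

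Thus $M$ is determined up to a bounded error, uniformly in both variables. We do not determine its exact value.

The upper bounds above all follow from a local inequality that needs no growth hypothesis. For a pair $F=(f_1,f_2)$ we write $|F|$ for the Euclidean norm and $W=f_1f_2'-f_1'f_2$ for the Wronskian.

**Theorem 4.** *Let $F=(f_1,f_2)$ be a pair of solutions of (1) with $|W|=1$. If $z\in\mathbb D$ and $k=k(z)\ge22$, then there is $w\in\mathbb D$ with $|\varphi_z(w)|<1-1/k$ and*
$$
(1-|w|^2)|F'(w)|^2+(1-|w|^2)^3|F''(w)|^2\ \ge\ \exp\Big(\frac\pi2k-24\Big).
$$

Our last result concerns the Nevanlinna class $\mathcal N$. If all solutions lie in $\mathcal N$, then $(1-|z|^2)^3|A|\le e^H$ for some positive harmonic $H$ [G2, Theorem 10]. Under an additional lower bound on the solutions, the exponent $3$ can be replaced by $2$ [G2, Theorem 11]. We remove that hypothesis, use only one solution, and replace $e^H$ by $H^2$.

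**Theorem 5.** *If one non-trivial solution of (1) lies in $\mathcal N$, then there is a positive harmonic function $H$ with $(1-|z|^2)^2|A(z)|\le H(z)^2$ in $\mathbb D$. The power of $H$ cannot be lowered, even when all solutions lie in $\mathcal N$.*

Theorem 4 is proved by Ahlfors' method for the Schwarz lemma [A], with a perturbation of the hyperbolic metric of a strip as barrier. In place of the function $\log|F|^2$ studied in [G2], we use the logarithm of the Liouville–Green energy $|A|^{1/2}|F|^2+|A|^{-1/2}|F'|^2$. The extremal equations are variable-frequency versions of Hille's example [H], in the spirit of the examples in [G2].

## 2. Proof of Theorem 4

Let $\partial,\bar\partial$ be the Wirtinger derivatives and let $\kappa=|A|^{1/2}$. On the open set where $A\ne0$, define
$$
\gamma=\partial\log\kappa=\frac{A'}{4A},\qquad E=\kappa|F|^2+\kappa^{-1}|F'|^2,\qquad \ell=\log E .
$$

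**Lemma 6.** *Where $A\neq0$ we have $E\ge2$ and*
$$
\partial\bar\partial\ell\ge0,\qquad |\partial\ell|\le\kappa+|\gamma|,\qquad 2\,\partial\bar\partial\ell+|\partial\ell|^2\ge\kappa^2-3|\gamma|^2 .
$$

*Proof.* Locally $E=|A^{1/4}F|^2+|A^{-1/4}F'|^2$ is a sum of squared moduli of analytic functions, so $\ell$ is subharmonic.

Put $a=|F|^2$, $b=|F'|^2$, $s=f_1'\bar f_1+f_2'\bar f_2$ and $\theta=A/|A|$. Lagrange's identity gives $ab=|s|^2+1$, so $E\ge2\sqrt{ab}\ge2$. By (1),
$$
\partial a=s,\qquad \partial b=-\kappa^2\theta\bar s,\qquad \partial\bar\partial a=b,\qquad \partial\bar\partial b=\kappa^4a .
$$
Since $\log\kappa$ is harmonic, $\partial\kappa^{\pm1}=\pm\gamma\kappa^{\pm1}$ and $\partial\bar\partial\kappa^{\pm1}=|\gamma|^2\kappa^{\pm1}$. Set
$$
X=\frac{s+\theta\bar s}{E},\qquad Y=\frac{s-\theta\bar s}{E},\qquad Z=\frac{\kappa a-b/\kappa}{E},\qquad m^2=\kappa^2+|\gamma|^2 .
$$
The product rule gives
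$$
\frac{\partial E}{E}=\kappa Y+\gamma Z,\qquad \frac{\partial\bar\partial E}{E}=m^2+2\kappa\operatorname{Re}(\bar\gamma X).
$$
Moreover,
$$
|X|^2+|Y|^2+Z^2=\frac{4|s|^2+E^2-4ab}{E^2}\le1 .
$$
By Cauchy–Schwarz, $|\partial\ell|^2\le m^2(1-|X|^2)$, which proves the gradient bound. Finally,
$$
\begin{aligned}
2\,\partial\bar\partial\ell+|\partial\ell|^2
&=2\,\frac{\partial\bar\partial E}{E}-|\partial\ell|^2
\ \ge\ m^2+m^2|X|^2-4\kappa|\gamma||X|\\
&\ge m^2+(\kappa|X|-2|\gamma|)^2-4|\gamma|^2\ \ge\ \kappa^2-3|\gamma|^2 .\qquad\square
\end{aligned}
$$

The error in the last inequality is quadratic in $\gamma$. This allows the following barrier to absorb it at a bounded cost.

**Lemma 7.** *Let $T\ge20$. On $I=[10,\frac\pi2T-10]$ put*
$$
\sigma(x)=(T^2+32)\cos^2(x/T)-16,\qquad \Phi=-\tfrac12\log\sigma .
$$
*Then on $I$,*
$$
64\le\sigma\le T^2+16,\qquad \Phi''\ge\frac{\sigma+32}{\sigma^2},\qquad 2\Phi''\le\Phi'\le\frac9{8\sqrt\sigma}.
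$$

*Proof.* On $I$ we have $\cos(x/T)\ge\sin(10/T)\ge9/T$ and $\sin(2x/T)\ge\sin(20/T)\ge16/T$. Hence $\sigma\ge65$ and $-\sigma'\ge16$, so $\Phi'\ge8/\sigma$. The upper bound for $\sigma$ is clear. Direct computation gives
$$
\sigma'^2=\frac4{T^2}(\sigma+16)(T^2+16-\sigma),\qquad \sigma''=2-\frac{4\sigma}{T^2}.
$$
Thus $\sigma'^2\le4(\sigma+16)\le5\sigma$, and so $\Phi'\le\sqrt5/(2\sqrt\sigma)\le9/(8\sqrt\sigma)$. Also
$$
\Phi''=\frac{\sigma'^2-\sigma\sigma''}{2\sigma^2}=\frac{\sigma+32+512/T^2}{\sigma^2},
$$
which lies between $(\sigma+32)/\sigma^2$ and $2/\sigma$. $\square$

For a disc $D=\{|z-z_0|<R\}$, let $\lambda(z)=R/(R^2-|z-z_0|^2)$ be its hyperbolic density. It satisfies $|\partial\log\lambda|\le\lambda$ and $\partial\bar\partial\log\lambda=\lambda^2$.

**Proposition 8.** *Let $\overline D\subset\mathbb D$, $t=\kappa/\lambda$ and $K=\{z\in D:t(z)\ge1\}$. If $T\ge20$ and $\ell\le\frac\pi2T-20$ on $K$, then $t^2<T^2+16$ in $D$.*

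*Proof.* Since $t\to0$ at $\partial D$, the set $K$ is compact, and $A\ne0$ on it. We may assume that $K$ is non-empty. On $K$ we have $\ell+10\in I$, so
$$
U=\log t+\Phi(\ell+10)
$$
is continuous there. It suffices to show that $U<0$ on $K$, because then $t^2<\sigma(\ell+10)\le T^2+16$ on $K$.

Suppose that $\max_KU\ge0$. We work at a point where the maximum is attained, with $\sigma,\Phi',\Phi''$ evaluated at $\ell+10$. At this point $t^2\ge\sigma\ge64$, so it is interior to $K$. Therefore $\partial U=0$ and $\partial\bar\partial U\le0$.

The first condition reads $\gamma=\partial\log\lambda-\Phi'\,\partial\ell$. With $\mu=|\gamma|/\kappa$, Lemmas 6 and 7 give
$$
\mu\le\frac1t+\Phi'\cdot(1+\mu)\le\frac{17}{8\sqrt\sigma}+\frac9{64}\,\mu .
$$
Hence $\mu<5/(2\sqrt\sigma)$ and $3\mu^2<19/\sigma$.

The second condition and the same lemmas give
$$
\lambda^2\ \ge\ \Phi'\,\partial\bar\partial\ell+\Phi''|\partial\ell|^2\ \ge\ \Phi''\cdot\big(2\,\partial\bar\partial\ell+|\partial\ell|^2\big)\ \ge\ \Phi''\kappa^2(1-3\mu^2).
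$$
Divide by $\lambda^2$ and use $t^2\ge\sigma\ge64$. This gives
$$
1\ge\Big(1+\frac{32}\sigma\Big)\Big(1-\frac{19}\sigma\Big)=1+\frac{13\sigma-608}{\sigma^2}>1,
$$
a contradiction. $\square$

*Proof of Theorem 4.* Let $r=1-1/k$. The set $D=\{w:|\varphi_z(w)|<r\}$ is a Euclidean disc with closure in $\mathbb D$. Its hyperbolic density is
$$
\lambda(w)=\frac{r|\varphi_z'(w)|}{r^2-|\varphi_z(w)|^2}\ge\frac1{1-|w|^2}.
$$
In particular $t(z)=rk=k-1$. Take $T=k-2\ge20$. Then $t(z)^2>T^2+16$, so Proposition 8 yields $w\in K$ with
$$
\ell(w)>\frac\pi2T-20>\frac\pi2k-24 .
$$
By (1), $E=\kappa^{-1}|F'|^2+\kappa^{-3}|F''|^2$. Since $w\in K$, we have $\kappa(w)^{-1}\le1-|w|^2$, and the theorem follows. $\square$

We record that the point $w$ satisfies
$$
1-|w|^2=\frac{(1-|z|^2)(1-|\varphi_z(w)|^2)}{|1-\bar z\varphi_z(w)|^2}\ge\frac{1-|z|^2}{4k}. \tag{2}
$$

## 3. Proof of Theorem 1(a)

Let $\nu$ be a Lipschitz constant of $\psi$, and choose a pair $F$ of solutions with $|W|=1$. Constants $C$ in this section may depend on $F$ and $\psi$.

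Cauchy's estimate for $F'$, on the disc with centre $w$ and radius $(1-|w|)/2$, gives
$$
(1-|w|^2)|F'(w)|^2+(1-|w|^2)^3|F''(w)|^2\le Ce^{\psi(L(w))},\qquad w\in\mathbb D .
$$
Fix $z$, and write $L=L(z)$ and $k=k(z)$. We may assume $k\ge22$. By (2), the point $w$ of Theorem 4 satisfies $L(w)\le L+\log(8k)$. Hence
$$
\frac\pi2k\le\psi(L+\log k)+C. \tag{3}
$$
The right side is at most $\psi(L)+\nu\log k+C$. Since $\psi\ge1$, it follows that $k\le C\psi(L)$. Substituting this into (3) gives $\frac\pi2k\le\Psi(L)+C$. $\square$

## 4. Extremal equations

### Proof of Theorem 1(b)

In this subsection all constants, including those in $O(1)$, **depend only on the Lipschitz constant $\nu$ of $\psi$**. This uniformity is used in Section 5.

*Construction.* Extend $\Psi$ to an even function on $\mathbb R$. It has Lipschitz constant at most $\nu(1+\nu)$, and $\Psi(x)\ge\psi(|x|)\ge1$. With $C_0=e^9\nu(1+\nu)$, define the entire function
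$$
q(\zeta)=C_0+\frac1{\sqrt\pi}\int_{\mathbb R}\Psi(u)\,e^{-(\zeta-u)^2}\,du,\qquad \zeta=x+iy .
$$
It is real on $\mathbb R$. The kernel $\pi^{-1/2}e^{-(\zeta-u)^2}$ has integral $1$ and modulus $\pi^{-1/2}e^{y^2-(x-u)^2}$. Hence $|q(\zeta)-C_0-\Psi(x)|\le C_0$ for $|y|\le3$. Together with Cauchy's estimates on discs of radius $1$, this gives
$$
\operatorname{Re}q\ge\Psi(x),\qquad q=\Psi(x)+O(1),\qquad q',q''=O(1)\qquad(|y|\le\pi/2). \tag{4}
$$

From now on let $\zeta=\zeta(z)=\log\frac{1+z}{1-z}$, which maps $\mathbb D$ onto $|y|<\pi/2$. We have $\zeta'=2/(1-z^2)$ and $1-z^2=4e^\zeta/(1+e^\zeta)^2$. Since $\operatorname{Re}e^\zeta=(1-|z|^2)/|1-z|^2>0$,
$$
1-|z|^2=|1-z^2|\cos y,\qquad e^{-|x|}\le|1-z^2|\le4e^{-|x|}. \tag{5}
$$
Define
$$
h(z)=\frac1\pi\int_0^{\zeta(z)}q(u)\,du,\qquad f_\pm=(2h')^{-1/2}e^{\pm ih}.
$$
The derivative $h'=\zeta'q(\zeta)/\pi$ has no zeros, so $f_\pm$ are analytic in $\mathbb D$. Differentiation shows that they have Wronskian $-i$ and solve (1) with $A=h'^2+\frac12S_h$.

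*Size of the coefficient.* With $q,q',q''$ evaluated at $\zeta$,
$$
\frac{h''}{h'}=\zeta'\Big(z+\frac{q'}q\Big),\qquad
S_h=\zeta'^2\Big(\frac12+\frac{q''}q-\frac32\frac{q'^2}{q^2}\Big).
$$
By (4), $A=\zeta'^2\big(q^2/\pi^2+O(1)\big)$. For $0\le r<1$ we have $L(r)\le\zeta(r)\le L(r)+\log2$. Therefore
$$
\frac\pi2k(r)=\Psi(L(r))+O(1). \tag{6}
$$

*Size of the solutions.* Since $q$ is real on $\mathbb R$,
$$
2\operatorname{Im}h=\frac2\pi\int_0^y\operatorname{Re}q(x+iu)\,du=\frac2\pi\,y\,\Psi(x)+O(1). \tag{7}
$$
Put $\tau=\Psi(x)\cos y$. As $|y|\le\frac\pi2-\cos y$, we get $2|\operatorname{Im}h|\le\Psi(x)-\frac2\pi\tau+C$.

Next, $f_\pm'=\big(\pm ih'-\frac{h''}{2h'}\big)f_\pm$ and $|h''/h'|\le C|h'|$. By (4) and (5), $(1-|z|^2)|h'|\le C\tau$. Hence
$$
(1-|z|^2)|f_\pm'|^2\le C(1-|z|^2)|h'|\,e^{2|\operatorname{Im}h|}\le C\tau e^{-2\tau/\pi}e^{\Psi(x)} .
$$
By (5), $|x|\le L(z)+\log(4\cos y)$. Thus $|x|+\log\psi(|x|)\le L(z)+\log(1+4\tau)$, and so
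$$
\Psi(x)\le\psi(L(z))+\nu\log(1+4\tau).
$$
The function $\tau(1+4\tau)^\nu e^{-2\tau/\pi}$ is bounded for $\tau>0$. Consequently
$$
(1-|z|^2)|f_\pm'(z)|^2\le Ce^{\psi(L(z))},
$$
and all solutions lie in $X_\psi$. $\square$

Taking $\psi$ to be a large constant shows that Theorem 4 is sharp apart from the number $24$, even if $w$ may range over all of $\mathbb D$.

### Proof of Corollary 2

First take $\psi(x)=B+x$ with $B\ge1$, so that $\Psi(x)=B+|x|+\log(B+|x|)$. By (4), (5) and (7),
$$
|f_+|^2+|f_-|^2\le\frac{e^{2|\operatorname{Im}h|}}{|h'|}\le C\,\frac{e^{\Psi(x)-|x|}}{\Psi(x)}\le C_1e^B, \tag{8}
$$
where $C_1\ge1$ is an absolute constant.

Now take $\psi(x)=1+\nu x$. Then $\Psi(L)=\nu\big(L+\log(1+L)\big)+O(1)$, and $X_\psi$ is defined by the condition $|f'(z)|=O\big((1-|z|)^{-(1+\nu)/2}\big)$. By the classical Hardy–Littlewood characterizations, $X_\psi=X$ in every listed case except $X=H^\infty$, so Theorem 1 applies. For $H^\infty$, the upper bound follows from $H^\infty\subset\mathcal B$, and sharpness follows from (6) and (8).

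Finally, let $\nu=1+2p>1$, and fix $y_0\in(\frac\pi{2\nu},\frac\pi2)$. By (4), (5) and (7),
$$
|f_-|^2\asymp \frac{\exp\big(\frac2\pi y\Psi(x)-|x|\big)}{\Psi(x)}.
$$
As $x\to+\infty$, this tends to $0$ along $y=0$ and to $\infty$ along $y=y_0$. A normal function cannot have two different asymptotic values at one boundary point [LV], so $f_-$ is not normal. $\square$

## 5. Proof of Theorem 3

We use the standard correspondence, as in [S]. A locally univalent meromorphic $g$ is a quotient $f_1/f_2$ of solutions of (1) with $A=S_g/2$ and $|W|=1$, and conversely. In this notation
$$
g^\#=|F|^{-2},\qquad \frac\pi{\sqrt8}(1-|z|^2)|S_g(z)|^{1/2}=\frac\pi2k(z).
$$
Note that $\Lambda\ge\log2$. By rotation we may assume $z=r\in[0,1)$.

### The upper bound

Let $g\in\mathcal F_\varepsilon$ and $k=k(r)$. If $k<22$, then $\frac\pi2k<35<\Lambda+\log\Lambda+35$.

Let $k\ge22$. Since $|F|^2\le1/\varepsilon$, Cauchy's estimates give
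$$
(1-|w|^2)|F'(w)|^2+(1-|w|^2)^3|F''(w)|^2\le\frac{4+64}{\varepsilon(1-|w|^2)} .
$$
Theorem 4, (2) and $272<e^6$ yield $\frac\pi2k\le\Lambda+\log k+30$. Using $\log k\le k/2$, we get $k\le\Lambda+30\le45\Lambda$. Substituting back gives $\frac\pi2k\le\Lambda+\log\Lambda+35$.

### The lower bound for $\varepsilon\le\varepsilon_0:=1/(eC_1)$

Use Section 4 with $\psi(x)=B+x$ and $B=\log\frac1{C_1\varepsilon}\ge1$. By (8), $g=f_+/f_-$ belongs to $\mathcal F_\varepsilon$. Since $B+L(r)=\Lambda+O(1)$, formula (6) gives
$$
\frac\pi2k(r)=\Lambda+\log\Lambda+O(1)
$$
with absolute constants.

### The lower bound for $\varepsilon_0\le\varepsilon\le\varepsilon_1$

Here $\mathcal F_{\varepsilon_1}\subset\mathcal F_\varepsilon$ and $\Lambda=L(r)+O(1)$. The bound is trivial when $r$ stays away from $1$. So it suffices to find one $g\in\mathcal F_{\varepsilon_1}$ with
$$
\frac\pi2k(r)=L(r)+\log L(r)+O(1),\qquad r\to1. \tag{9}
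$$

For $\omega=x+iy$ with $|y|<\pi$, put
$$
P(\omega)=2\log(1+e^{\omega/2}),\qquad Q=P+\log(1+P),
$$
using principal branches. Both functions have positive real part and are real on $\mathbb R$. Moreover $|Q'|\le2$, and
$$
Q=O(e^{x/2})\quad(x\le0),\qquad Q=m(x)+O(1)\quad(x\ge0),
$$
where $m(x)=1+x+\log(1+x)$.

Use the variable $s=ie^{-\omega}$, which ranges over the plane slit along the negative imaginary axis. The half-plane $\operatorname{Re}s>0$ corresponds to $0<y<\pi$, and the positive imaginary axis to $y=0$. Define
$$
V(s)=-\frac{2i}\pi\int_{-\infty}^{\omega}Q(u)\,du,\qquad G(s)=i+\int_i^se^{V(u)}\,du .
$$
Then $\operatorname{Re}V=\frac2\pi\int_0^y\operatorname{Re}Q(x+iu)\,du$. Hence $|G'|\ge1$ for $\operatorname{Re}s>0$, and $|G'|=1$ on the positive imaginary axis. We claim that
$$
|G(s)-s|\le C\,(1+|s|^{1/2})\,|G'(s)|^{1/2},\qquad\operatorname{Re}s>0. \tag{10}
$$
To prove this, integrate from $i$ to $i|s|$ along the imaginary axis, and then along a circular arc to $s$.

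* If $|s|\ge1$, then $e^{V(u)}-1=O(|u|^{-1/2})$ on this path. Hence $G(s)-s=O(|s|^{1/2})$.
* If $|s|\le1$, the segment contributes at most $1$ in modulus to the integral defining $G(s)$. Write $m=m(x)$. Since $\operatorname{Re}V=\frac2\pi ym+O(1)$ and $e^{m-x}/m\le e$, the arc contributes at most
$$
Ce^{-x}\int_0^ye^{2um/\pi}\,du\le C\,\frac{e^{m-x}}m\,e^{ym/\pi}\le C|G'(s)|^{1/2}.
$$

Together with $|G'|\ge1$, these estimates prove (10).

For $0<\eta<1$ put
$$
g(z)=1-\eta\,G\Big(\frac{1-z}\eta\Big),\qquad z\in\mathbb D .
$$
Then $|g'|\ge1$, and (10) gives $|g(z)-z|\le C\sqrt\eta\,|g'(z)|^{1/2}$. Therefore
$$
1+|g|^2\le\big(1+(1+C\sqrt\eta)^2\big)|g'| .
$$
Since $\varepsilon_1<1/2$, we can fix $\eta$ so small that $g\in\mathcal F_{\varepsilon_1}$.

Finally, $V'(s)=2iQ/(\pi s)$ and $S_G=V''-\frac12V'^2$. Hence
$$
\frac12S_g(z)=\frac{Q^2-\pi i\,(Q+Q')}{\pi^2(1-z)^2}.
$$
At $z=r$ we have $x=L(r)+\log\eta$, so $Q=L(r)+\log L(r)+O(1)$ as $r\to1$. This proves (9). $\square$

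## 6. Proof of Theorem 5

Let $f\in\mathcal N$ be a non-trivial solution. Factor $f=Be^\phi$, where $B$ is the Blaschke product with zeros $z_j$, and $\operatorname{Re}\phi=h_1-h_2$ with $h_1,h_2$ positive and harmonic.

Fix $a\in\mathbb D$. The function $\tilde f(z)=(1-\bar az)f(\varphi_a(z))$ solves (1) with coefficient $\tilde A=(A\circ\varphi_a)\varphi_a'^2$, and $|\tilde A(0)|^{1/2}=k(a)$. Put
$$
b_j=\varphi_a(z_j),\qquad N=1+h_1(a)+h_2(a)+\sum_j(1-|b_j|^2).
$$
The logarithmic derivative of $\tilde f$ is
$$
v(z)=\sum_j\frac{1-|b_j|^2}{(z-b_j)(1-\bar b_jz)}+(\phi\circ\varphi_a)'(z)-\frac{\bar a}{1-\bar az}.
$$
At most $3N$ of the $b_j$ satisfy $|b_j|\le3/4$. By the Herglotz representation of $h_1\circ\varphi_a$ and $h_2\circ\varphi_a$, the first two derivatives of $\phi\circ\varphi_a$ are $O(N)$ on $|z|\le1/2$. On that disc we therefore have
$$
v(z)=\sum_{|b_j|\le3/4}\frac1{z-b_j}+R(z),\qquad |R|+|R'|\le CN,
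$$
with $C$ absolute. Since $\tilde A=-v'-v^2$ and $N\ge1$,
$$
|\tilde A(z)|^{1/2}\le|v|+|v'|^{1/2}\le\sum_{|b_j|\le3/4}\frac2{|z-b_j|}+CN .
$$
The function $|\tilde A|^{1/2}$ is subharmonic. Averaging over $|z|\le1/2$ with respect to area gives $k(a)\le CN$.

It remains to majorize $N$ by a harmonic function of $a$. We use a standard device (compare [HMNT]):
$$
1-|b_j|^2=\frac{(1-|z_j|^2)(1-|a|^2)}{|1-\bar z_ja|^2}\le(1-|z_j|^2)\operatorname{Re}\frac{1+\bar z_ja}{1-\bar z_ja}.
$$
By the Blaschke condition, the sum of the right-hand sides converges to a non-negative harmonic function of $a$. Hence $k\le H$ for a positive harmonic $H$.

For sharpness, the functions $(1-z)\exp\big(\pm\frac{1+z}{1-z}\big)$ belong to $\mathcal N$ and solve (1) with $A=-4(1-z)^{-4}$. Here $k(r)\sim4/(1-r)$, while every positive harmonic function is $O(1/(1-r))$. So $k^2\le H^\alpha$ is impossible for $0<\alpha<2$. $\square$
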